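\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf A short proof of stabilization for the semilinear wave equation under geometric control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Joly and Laurent: the energy of the damped wave equation with an analytic, defocusing and subcritical nonlinearity decays exponentially under the geometric control condition. The difficulty is to rule out bounded solutions on which the damping does not act. We observe that the time translates of such a solution solve a holomorphic ordinary differential equation in a Banach space. The solution therefore extends to imaginary times, where its equation is elliptic and classical unique continuation applies. This replaces both the analyticity theorem of Hale and Raugel and the uniqueness theorem of Tataru, Robbiano, Zuily and H\"ormander.\\[3mm]
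{\sc Key words:} damped wave equation, geometric control, analyticity in time, elliptic unique continuation.\\
{\sc AMS subject classification:} 35B40, 35B60, 35L71, 93D20.
\end{abstract}

\section{Introduction}

This paper concerns the large time behaviour of the solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\partial_t^2u-\Delta u+\gamma(x)\partial_tu+\beta u+f(u)=0~~&\text{in }\RR_+\times\Omega,\\
u=0&\text{on }\RR_+\times\partial\Omega,\\
(u,\partial_tu)(0)\in H^1_0(\Omega)\times L^2(\Omega).&
\end{array}\right.
\end{equation}
The setting is that of Joly and Laurent \cite{JL13}. Thus $\Omega$ is a smooth connected Riemannian manifold of dimension three, containing its possibly empty boundary, and is of one of the following types:
\begin{itemize}
\item[i)] a compact manifold;
\item[ii)] $\RR^3$ minus a smooth bounded obstacle, with a metric which is Euclidean near infinity;
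\item[iii)] a manifold with periodic geometry.
\end{itemize}
The constant $\beta\geq0$ is such that $\int_\Omega|\nabla u|^2+\beta|u|^2\geq c\int_\Omega|u|^2$ on $H^1_0(\Omega)$, for some $c>0$. The function $f\in\Cc^1(\RR,\RR)$ satisfies
\begin{equation}\label{hyp-f}
f(0)=0,\qquad sf(s)\geq0,\qquad f'(s)=o(s^4)\ \text{ as }|s|\to\infty.
\end{equation}
The damping $\gamma\in L^\infty(\Omega)$ is non-negative, and there are an open set $\omega$ and a ball $B_R=B(x_0,R)$ such that
\begin{equation}\label{hyp-gamma}
\gamma\geq\alpha>0\ \text{ on }\omega,\qquad \Omega\setminus B_R\subset\omega.
\end{equation}
The geometric control condition reads as follows.
\begin{itemize}
\item[\bf (GCC)] For some $L>0$, no generalized geodesic of length $L$ avoids $\omega$.
\end{itemize}
With $V(s)=\int_0^sf$, the energy is
$$E(u)=\frac12\int_\Omega\big(|\partial_tu|^2+|\nabla u|^2+\beta|u|^2\big)+\int_\Omega V(u).$$
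Stabilization means the following property.
\begin{itemize}
\item[\bf (ED)] To each $E_0\geq0$ correspond $K,\lambda>0$ such that every solution of \eqref{eq} with $E(u(0))\leq E_0$ obeys $E(u(t))\leq Ke^{-\lambda t}E(u(0))$ for all $t\geq0$.
\end{itemize}

\begin{theorem}\label{th1}
If \eqref{hyp-f}, \eqref{hyp-gamma} and (GCC) hold and $f$ is real analytic, then (ED) holds.
\end{theorem}

\noindent Three comments are in order.\\
$\bullet$ This is Theorem 1.1 of \cite{JL13}, with all its geometries and with a merely bounded damping. The growth condition there is $|f'(s)|\leq C(1+|s|)^{p-1}$ with $p<5$. The one in \eqref{hyp-f} is slightly weaker and is what our proof naturally uses.\\
$\bullet$ We take three classical linear theorems as known: the Strichartz estimates, linear stabilization on a \emph{compact} manifold, and elliptic unique continuation. They are stated as Theorems \ref{th-Str}, \ref{th-BLR} and \ref{th-Aro}. No result of \cite{JL13} is used.\\
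$\bullet$ As in \cite{JL13}, the constants are obtained by contradiction and are not explicit.

\bigskip

Since the works of Zuazua \cite{Zua90,Zua91} and of Dehman, Lebeau and Zuazua \cite{DLZ}, the standard approach to (ED) is to reduce it by compactness to a uniqueness statement: a solution with $\partial_tu=0$ on $\omega$ must be stationary. Under (GCC) alone, one cannot prove this by treating $f'(u)$ as an arbitrary smooth potential, as the recent counterexamples of \cite{LLZ,FLL} show. Joly and Laurent obtain it from three substantial results:
\begin{itemize}
\item[(i)] the gain of a fractional derivative for subcritical nonlinearities \cite{DLZ}, iterated to reach $H^2$;
\item[(ii)] the theorem of Hale and Raugel \cite{HR}, proved by a Galerkin decomposition, which gives analyticity in time;
\item[(iii)] unique continuation for operators with partially analytic coefficients \cite{Tat95,RZ,Hor97,Tat99}, preceded by a bootstrap to $\Cc^\infty$ and followed by a sweeping argument with non-characteristic surfaces.
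\end{itemize}
The closest later work is that of Laurent and Loyola \cite{LL24,LL26}. They prove uniqueness and observability in the optimal finite time, a stronger conclusion which we do not recover. Their proof adapts the method of (ii) to finite time and also relies on (i) and (iii).

The proof below uses none of (i)--(iii). Let $U=(u,\partial_tu)$ be a solution, bounded on $\RR$, with $\partial_tu=0$ on $\omega$. A single estimate on $u(\cdot+h)-u$ shows that $U$ is bounded in $H^2\times H^1$. If $A$ generates the linear damped flow, then
\begin{equation}\label{eq-idea}
\partial_tU(t)=-\int_0^\infty e^{\sigma A}\big(0,f'(u)\partial_tu\big)(t-\sigma)\,d\sigma.
\end{equation}
The right-hand side is a holomorphic function of $U$ which loses no derivative. So \eqref{eq-idea} is an ordinary differential equation for the translates of $U$, and $U$ is analytic in time by Cauchy's theorem. Since the solution itself is now analytic, and not only the potential, we may replace $t$ by $t+iy$. The wave operator then becomes a Laplacian in $(y,x)$.

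The final compactness argument is also shorter. It treats small and large data together, and it needs neither asymptotic compactness nor linear decay on unbounded domains.

Each of these devices has a history. Time regularity from estimates on differences of trajectories is part of the quasi-stability method of Chueshov and Lasiecka \cite{CL}. See also \cite{HS} for the smoothness in time of bounded solutions, and \cite{KSZ} for $H^2$ bounds through Strichartz estimates. Proving analyticity through an ordinary differential equation for translates is an idea from the theory of delay equations, see Nussbaum \cite{Nus} and Hu \cite{Hu}. For time-independent coefficients, passing from waves to an elliptic equation by an integral transform in time is classical, see for instance Robbiano \cite{Rob}. The normalization and the multiplier of the last section follow \cite{Zua91,DLZ,JL13}. What is new here, to our knowledge, is the use of \eqref{eq-idea} and of imaginary time to bypass (ii) and (iii).

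\bigskip

Section \ref{sect-basic} gathers the background. Section \ref{sect-reg} establishes the regularity of the solutions on which the damping does not act, Section \ref{sect-uniq} shows that they vanish, and Section \ref{sect-proof} deduces Theorem \ref{th1}.

\section{Notations and preliminary estimates}\label{sect-basic}

We set $P=\partial_t^2-\Delta+\gamma\partial_t+\beta$ and $X=H^1_0(\Omega)\times L^2(\Omega)$, with
$$\|(u,v)\|_X^2=\int_\Omega|\nabla u|^2+\beta|u|^2+|v|^2.$$
We write $U=(u,\partial_tu)$, $W=(w,\partial_tw)$ and so on, and $\tau_hu=u(\cdot+h)$. For an interval $I$, let
$$\|w\|_{S(I)}=\|W\|_{L^\infty(I,X)}+\|w\|_{L^5(I,L^{10})},\qquad \|g\|_{N(I)}=\|g\|_{L^1(I,L^2)}.$$
For functions defined for all $t\in\RR$, $\|w\|_S$ and $\|g\|_N$ denote the suprema of these norms over all intervals of length one. As usual, solutions of \eqref{eq} are taken with $U$ continuous in $X$ and $u\in L^5_{\rm loc}(L^{10})$.

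\subsection{Strichartz estimates and the Cauchy problem}

\begin{theorem}[Strichartz estimates \cite{BLP,BSS}]\label{th-Str}
There is $C_0$ such that, for every $I=[t_0,t_1]$ of length at most one, every $W(t_0)\in X$ and every $g\in L^1(I,L^2)$, the solution of $Pw=g$ satisfies $W\in\Cc^0(I,X)$ and
$$\|w\|_{S(I)}\leq C_0\big(\|W(t_0)\|_X+\|g\|_{N(I)}\big).$$
\end{theorem}

For $\partial_t^2-\Delta$, this is Theorem 1.1 of \cite{BSS} with Duhamel's formula. As noted there, it extends to uniform non-compact geometries by finite speed of propagation. The terms $\gamma\partial_tw+\beta w$ are bounded in $L^1(I,L^2)$ by the energy inequality, so they may be put in the source.

Subcriticality enters only through the next lemma. We state it for the rescaled functions
$$f_\mu(s)=f(\mu s)/\mu\quad(\mu>0),\qquad f_0(s)=f'(0)s.$$
They all satisfy \eqref{hyp-f}, and they are analytic if $f$ is.

\begin{lemma}\label{lem-NL}
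Let $\e>0$ and $\mu_0>0$. There is $C_\e$ such that, for all $\mu\in[0,\mu_0]$, all intervals $I$ and all measurable $Q\subset\Omega$,
$$\|f_\mu(u)-f_\mu(v)\|_{L^1(I,L^2(Q))}\leq\e\big(\|u\|_{S(I)}^4+\|v\|_{S(I)}^4\big)\|u-v\|_{S(I)}+C_\e\|u-v\|_{L^1(I,L^2(Q))}.$$
\end{lemma}
\begin{proof}
By \eqref{hyp-f}, $|f_\mu'(s)|=|f'(\mu s)|\leq\e s^4+C_\e$. Hence
$$|f_\mu(u)-f_\mu(v)|\leq\big(\e(u^4+v^4)+C_\e\big)|u-v|,$$
and we apply H\"older's inequality.
\end{proof}

The Cauchy theory is standard (see \cite{GV}) and follows at once.

\begin{prop}\label{prop-Cauchy}
Each datum in $X$ gives a unique solution of \eqref{eq} on $\RR_+$, and
\begin{equation}\label{eq-energy}
E(u(t_1))-E(u(t_2))=\int_{t_1}^{t_2}\!\!\int_\Omega\gamma|\partial_tu|^2.
\end{equation}
If $E(u(0))\leq E_0$, then for all $t\geq0$, with $C$ depending on $E_0$ but not on $u$,
\begin{equation}\label{eq-bounds}
E(u(t))\leq C\|U(t)\|_X^2,\qquad \|u\|_{S([t,t+1])}^2\leq CE(u(t)).
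\end{equation}
\end{prop}
\begin{proof}
Let $\|U(0)\|_X\leq\rho$. In Lemma \ref{lem-NL}, choose first $\e$ and then $|I|$ small, in terms of $\rho$ only. Then $u\mapsto f(u)$ is $(2C_0)^{-1}$-Lipschitz from the ball of radius $2C_0\|U(0)\|_X$ of $S(I)$ into $N(I)$. By Theorem \ref{th-Str}, the contraction principle gives a solution in this ball. The same estimate gives uniqueness.

Since $f(u)\partial_tu\in L^1(I\times\Omega)$, we have $\frac d{dt}\int V(u)=\int f(u)\partial_tu$, and the linear energy identity gives \eqref{eq-energy}. Finally $0\leq V(s)\leq C(s^2+s^6)$, so that
$$\tfrac12\|U\|_X^2\leq E(u)\leq C\big(\|U\|_X^2+\|U\|_X^6\big).$$
The local construction can therefore be iterated with a fixed time step, and \eqref{eq-bounds} follows.
\end{proof}

\subsection{The linear flow on a compact part of $\Omega$}

If $\Omega$ is compact, set $M=\Omega$. Otherwise, let $M\subset\Omega$ be a compact connected three-dimensional submanifold with smooth boundary containing $B_{R+2}$. To obtain one, cut $\Omega$ along a distant regular level set of a smooth exhaustion function, transverse to $\partial\Omega$, round the corners, and keep the component of $x_0$.

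A generalized geodesic of $M$ which avoids $\omega$ stays in $B_R$, so it is a generalized geodesic of $\Omega$. Thus $\omega\cap M$ satisfies (GCC) in $M$. A function of $H^1_0(\Omega)$ which vanishes on $\omega$ belongs to $H^1_0(M)$. Let
$$X_M=H^1_0(M)\times L^2(M),\qquad A=\begin{pmatrix}0&Id\\ \Delta-\beta&-\gamma\end{pmatrix},$$
where $A$ has domain $D(A)=(H^2\cap H^1_0)(M)\times H^1_0(M)$.

\begin{theorem}[Linear stabilization \cite{RT,BLR88,BLR92}]\label{th-BLR}
Let $M$ be compact and connected, with $-\Delta+\beta$ positive definite on $H^1_0(M)$. Let $\gamma\in L^\infty(M)$ be non-negative, with $\gamma\geq\alpha>0$ on an open set satisfying (GCC). Then there are $C,\lambda_0>0$ such that $\|e^{tA}\|_{\mathcal L(X_M)}\leq Ce^{-\lambda_0t}$ for $t\geq0$.
\end{theorem}

No smoothness of $\gamma$ is needed, because the decay follows from the observability of the undamped equation \cite{Har}. For observability when geodesics have contacts of infinite order with the boundary, see \cite{BDLR}.

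We shall work in
$$Y=H^2(M)\times H^1_0(M).$$
By elliptic regularity, the graph norm of $D(A)$ is equivalent to the norm of $Y$. Define
$$\Gc g(t)=\int_0^\infty e^{\sigma A}\big(0,g(t-\sigma)\big)\,d\sigma,$$
and let $\Cc_b$ stand for bounded continuous functions.

\begin{lemma}\label{lem-G}
a) Suppose that $W\in\Cc_b(\RR,X_M)$, that $Pw=g$ on $\RR\times M$ and that $\|g\|_N<\infty$. Then $W=\Gc g$ and $\sup_t\|W(t)\|_{X_M}\leq C\|g\|_N$.\\
b) The operator $\Gc$ is bounded from $L^\infty(\RR,H^1_0(M))$ to $\Cc_b(\RR,Y)$.
\end{lemma}
\begin{proof}
For a), write Duhamel's formula on $[t-T,t]$ and let $T\to\infty$. The integral is bounded by $C\sum_{k\geq0}e^{-\lambda_0k}\|g\|_N$. For b), note that $(0,g)$ is bounded in $D(A)$. Since $e^{\sigma A}$ commutes with $A$, it is also an exponentially decaying strongly continuous semigroup on $D(A)$.
\end{proof}

Finally, we recall some consequences of the embeddings $H^2(M)\subset\Cc^0(M)$ and $H^1(M)\subset L^4(M)$. The space $H^2(M)$ is an algebra, and multiplication is continuous from $H^2(M)\times H^1_0(M)$ to $H^1_0(M)$. If $G$ is smooth, then $a\mapsto G(a)$ is continuous on $H^2(M,\RR)$, and the chain rule gives
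\begin{equation}\label{eq-chain}
\|G(a)\|_{H^2}\leq C\|G\|_{\Cc^2([-m,m])}\big(1+\|a\|_{H^2}\big)^2\qquad\text{if }|a|\leq m.
\end{equation}

\section{Regularity of non-dissipative complete solutions}\label{sect-reg}

In this section and the next, $f$ is analytic and satisfies \eqref{hyp-f}, and $u$ is a \emph{non-dissipative complete solution}. By this we mean that $U\in\Cc^0(\RR,X)$ and
\begin{equation}\label{eq*}
Pu+f(u)=0\ \text{ on }\RR\times\Omega,\qquad \partial_tu=0\ \text{ on }\RR\times\omega,\qquad \|u\|_S<\infty.
\end{equation}
Constants may depend on $u$. We keep the notation $U$ for the restriction of $U$ to $M$.

\subsection{A gain of one derivative}

Set $w_h=\tau_hu-u$ and $g_h=f(\tau_hu)-f(u)$. Both vanish on $\omega$, so $W_h\in\Cc_b(\RR,X_M)$. Moreover $Pw_h=-g_h$, and $\|g_h\|_N<\infty$ by Lemma \ref{lem-NL}. Lemma \ref{lem-G} a) thus gives
\begin{equation}\label{eq-diff}
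\tau_hU-U=-\Gc g_h.
\end{equation}

\begin{prop}\label{prop-reg}
The map $t\mapsto U(t)$ is bounded and Lipschitz from $\RR$ to $Y$.
\end{prop}
\begin{proof}
By Lemma \ref{lem-G} a) and Theorem \ref{th-Str}, $\|w_h\|_S\leq C\|g_h\|_N$. Since $\|w_h(t)\|_{L^2}\leq|h|\,\|u\|_S$, Lemma \ref{lem-NL} gives
$$\|g_h\|_N\leq2\e\|u\|_S^4\|w_h\|_S+C_\e|h|\,\|u\|_S.$$
All these norms are finite. Taking $\e$ small, we obtain
\begin{equation}\label{eq-lip}
\|w_h\|_S+\|g_h\|_N\leq C|h|.
\end{equation}
In particular $U$ is Lipschitz with values in $X$, that is, $(\partial_tu,\partial_t^2u)\in L^\infty(\RR,X)$.

Consider next the averages $F_h=\frac1h\int_0^h\tau_sf(u)\,ds$, whose time derivative is $g_h/h$. By \eqref{eq-lip} and the embedding $W^{1,1}\subset L^\infty$ on unit intervals,
$$\sup_t\|F_h(t)\|_{L^2}\leq\|F_h\|_N+\|\partial_tF_h\|_N\leq\|f(u)\|_N+C.$$
Letting $h\to0$, we get $f(u)\in L^\infty(\RR,L^2)$. The equation then gives $\Delta u\in L^\infty(\RR,L^2(\Omega))$, and elliptic regularity gives $u\in L^\infty(\RR,H^2(M))$. As $\partial_tu$ vanishes on $\omega$, it is bounded in $H^1_0(M)$. So $\|U(t)\|_Y\leq C$ for almost every $t$, and hence for every $t$ because $U$ is continuous in $X$.

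It follows that $u$ is bounded on $\RR\times M$ and that, on $M$,
\begin{equation}\label{eq-gh}
g_h=\int_0^h\tau_s\big(f'(u)\partial_tu\big)\,ds.
\end{equation}
By \eqref{eq-chain}, the integrand is bounded in $H^1_0(M)$. Hence \eqref{eq-diff} and Lemma \ref{lem-G} b) yield $\sup_t\|U(t+h)-U(t)\|_Y\leq C|h|$.
\end{proof}

\subsection{Analyticity in time}

We now allow complex values and introduce the Banach spaces
$$\Ac=\Cc_b(\RR,H^2(M)),\qquad \Bc=\Cc_b(\RR,Y).$$
The first one is an algebra of bounded functions. By Proposition \ref{prop-reg}, $s\mapsto\tau_sU$ is a continuous curve in $\Bc$.

\begin{prop}\label{prop-ana}
For some $\delta>0$, the curve $s\in(-\delta,\delta)\mapsto\tau_sU\in\Bc$ extends holomorphically to the disc $\{z\in\CC,\ |z|<\delta\}$.
\end{prop}
\begin{proof}
Let $m=\sup_{\RR\times M}|u|$. The function $f$ is holomorphic on a complex neighbourhood of $[-m,m]$. Cauchy's inequalities and \eqref{eq-chain} give $r>0$ such that
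$$\|f^{(k+1)}(u)\|_\Ac\leq C(k+3)!\,r^{-k}\qquad\text{for all }k\geq0.$$
So the series $f'(a)=\sum_kf^{(k+1)}(u)(a-u)^k/k!$ converges normally in $\Ac$ for $a$ close to $u$, and $a\mapsto f'(a)$ is holomorphic there. Multiplication is continuous and bilinear from $H^2\times H^1_0$ to $H^1_0$. By Lemma \ref{lem-G} b), the map
$$\Phi(a,b)=-\Gc\big(f'(a)b\big)$$
is therefore holomorphic from a neighbourhood of $U$ in $\Bc$ into $\Bc$.

Inserting \eqref{eq-gh} in \eqref{eq-diff}, we find, for $h$ real and small,
$$\tau_hU=U+\int_0^h\Phi(\tau_sU)\,ds.$$
Thus $s\mapsto\tau_sU$ solves the ordinary differential equation $Z'=\Phi(Z)$, $Z(0)=U$, in $\Bc$. By Cauchy's existence theorem (Picard iteration on a small disc, see \cite[Chapter X]{Die}), this problem has a holomorphic solution near $z=0$. Since $\Phi$ is locally Lipschitz, the two solutions agree for small real $s$.
\end{proof}

\section{Identification of non-dissipative complete solutions}\label{sect-uniq}

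We use elliptic unique continuation in its classical form.

\begin{theorem}[Aronszajn \cite{Aro}, see also {\cite[Section 17.2]{Hor3}}]\label{th-Aro}
Let $\mathcal O$ be a smooth connected Riemannian manifold without boundary. Let $v\in H^2_{\rm loc}(\mathcal O,\CC)$ satisfy $|\Delta_{\mathcal O}v|\leq C(|v|+|\nabla v|)$ almost everywhere. If $v$ vanishes on a non-empty open set, then $v\equiv0$.
\end{theorem}

\begin{prop}\label{prop-uniq}
The only solution of \eqref{eq*} is $u\equiv0$.
\end{prop}
\begin{proof}
Fix $t\in\RR$. By Proposition \ref{prop-ana}, $s\mapsto u(t+s)$ extends to a holomorphic map $z\mapsto a(z)\in H^2(M)$ on a disc $|z|<\delta$. After shrinking $\delta$, the values of the functions $a(z)$ lie in a fixed compact subset of $\CC$ near which $f$ is holomorphic. The identities
$$a''=\Delta a-\beta a-\gamma a'-f(a)\ \text{ in }L^2(M),\qquad a'=0\ \text{ on }\omega\cap M$$
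hold for real $z$, and both sides of each are holomorphic in $z$. So they hold on the whole disc.

Differentiate the first identity in $z$ and set $v(y,x)=a'(iy)(x)$ for $|y|<\delta$. Then $\partial_yv=ia''(iy)$ and $\partial_y^2v=-a'''(iy)$, whence
$$\partial_y^2v+\Delta v=\big(\beta+f'(a(iy))\big)v-i\gamma\,\partial_yv.$$
This equation is elliptic and its lower order coefficients are bounded. The function $v$ is smooth in $y$ with values in $H^2(M)$, and it vanishes on $(-\delta,\delta)\times(\omega\cap M)$. Theorem \ref{th-Aro}, applied on $(-\delta,\delta)\times(M\setminus\partial M)$, gives $v\equiv0$. Taking $y=0$, we obtain $\partial_tu(t)=0$ on $M$, and therefore on $\Omega=M\cup\omega$.

As $t$ is arbitrary, $u$ is stationary. Multiplying its equation by $u$ gives
$$\int_\Omega|\nabla u|^2+\beta|u|^2+uf(u)=0,$$
and $u\equiv0$ because $uf(u)\geq0$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sect-proof}

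The energy is non-increasing, so (ED) follows by iterating the next statement.

\begin{prop}
Under the assumptions of Theorem \ref{th1}, for each $E_0>0$ there is an integer $n\geq2$ such that every solution of \eqref{eq} with $E(u(0))\leq E_0$ satisfies
$$E(u(2n))\leq(1-1/n)E(u(0)).$$
\end{prop}
\begin{proof}
Suppose not. After a translation in time, we have for each $n\geq2$ a solution $u_n$ on $[-n,\infty)$ with
$$\mu_n^2:=E(u_n(-n))\in(0,E_0],\qquad E(u_n(n))>(1-1/n)\mu_n^2.$$
The function $w_n=u_n/\mu_n$ solves $Pw_n+f_{\mu_n}(w_n)=0$. By \eqref{eq-energy} and \eqref{eq-bounds}, there are $c,C>0$ such that, for $|t|\leq n$,
\begin{equation}\label{eq-wn}
\|W_n(t)\|_X\geq c,\qquad \|w_n\|_{S([t,t+1])}\leq C,\qquad \int_{-n}^n\!\int_\Omega\gamma|\partial_tw_n|^2\leq\frac1n.
\end{equation}
Below, $I$ denotes an arbitrary bounded interval and $Q$ an arbitrary compact subset of $\Omega$, which may meet the boundary.

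\medskip\noindent$\bullet$ \emph{The weak limit is zero.}
Along a subsequence, $\mu_n\to\mu\geq0$ and $W_n\to W$ weakly-$*$ in each $L^\infty(I,X)$, with $\|w\|_S\leq C$. By Rellich's theorem, $w_n\to w$ in each $L^2(I\times Q)$. Lemma \ref{lem-NL} then shows that, for every $\e>0$,
$$\limsup_{n\to\infty}\|f_{\mu_n}(w_n)-f_{\mu_n}(w)\|_{L^1(I,L^2(Q))}\leq C_I\,\e.$$
Moreover $f_{\mu_n}(w)\to f_\mu(w)$ pointwise, with the domination $C(|w|+|w|^5)\in L^1(I,L^2)$. Hence $f_{\mu_n}(w_n)\to f_\mu(w)$ in $L^1(I,L^2(Q))$.

The limit therefore solves $Pw=-f_\mu(w)\in L^1_{\rm loc}(\RR,L^2)$, and the linear theory gives $W\in\Cc^0(\RR,X)$. By \eqref{eq-wn}, $\partial_tw=0$ on $\RR\times\omega$. Proposition \ref{prop-uniq}, applied to $f_\mu$, yields $w\equiv0$. We have proved that
\begin{equation}\label{eq-loc}
w_n\to0\ \text{ in }L^2(I\times Q),\qquad f_{\mu_n}(w_n)\to0\ \text{ in }L^1(I,L^2(Q)).
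\end{equation}

\medskip\noindent$\bullet$ \emph{No energy remains at infinity.}
If $\Omega$ is compact, set $\chi\equiv1$ and skip this step. Otherwise, choose smooth functions $\psi,\chi:\Omega\to[0,1]$ such that $\psi=0$ on $B_R$, $\psi=1$ outside $B_{R+1}$, $\chi=1$ on $B_{R+1}$, and $\chi$ is supported in $B_{R+2}$. Let $\varphi\in\Cc_0^\infty(\RR)$ be non-negative and equal to $1$ on $I$. Multiplying the equation by $\varphi(t)\psi(x)w_n$, we get for $n$ large
\begin{align*}
&\iint\varphi\psi\big(|\nabla w_n|^2+\beta|w_n|^2+w_nf_{\mu_n}(w_n)\big)\\
&\qquad=\iint\varphi\psi|\partial_tw_n|^2+(\varphi'-\gamma\varphi)\psi\,w_n\partial_tw_n-\varphi\,w_n\nabla\psi\cdot\nabla w_n.
\end{align*}
The first two terms on the right tend to zero by \eqref{eq-wn}, since $\psi\leq\gamma/\alpha$. The third tends to zero by \eqref{eq-loc}, since $\nabla\psi$ has compact support. As $w_nf_{\mu_n}(w_n)\geq0$, we obtain
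$$\int_I\int_{\Omega\setminus B_{R+1}}|\partial_tw_n|^2+|\nabla w_n|^2+\beta|w_n|^2\longrightarrow0.$$
Together with \eqref{eq-loc}, this gives
\begin{equation}\label{eq-ext}
(1-\chi)W_n\to0\ \text{ in }L^2(I,X),\qquad [\Delta,\chi]w_n\to0\ \text{ in }L^2(I\times\Omega).
\end{equation}
Both statements are trivial when $\chi\equiv1$.

\medskip\noindent$\bullet$ \emph{No energy remains in the compact part.}
The function $\chi w_n$ satisfies the Dirichlet condition on $\partial M$. By \eqref{eq-loc} and \eqref{eq-ext},
$$P(\chi w_n)=-\chi f_{\mu_n}(w_n)-[\Delta,\chi]w_n\longrightarrow0\quad\text{in }L^1(I,L^2(M)).$$
Duhamel's formula starting from time $-T$ and Theorem \ref{th-BLR} give
$$\limsup_{n\to\infty}\ \sup_{t\in[0,1]}\|\chi W_n(t)\|_{X_M}\leq Ce^{-\lambda_0T},$$
with $C$ independent of $T>0$. The left-hand side is thus zero. With \eqref{eq-ext}, we conclude that $W_n\to0$ in $L^2([0,1],X)$, which contradicts the lower bound in \eqref{eq-wn}.
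\end{proof}

\end{document}
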